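\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\R{{\mathbb R}}
\def\one{{\mathbf 1}}

\title[Double Scattering Channels up to the Spectral Threshold]{Double Scattering Channels for $1D$ NLS up to the Spectral Threshold, and Non-periodic Steps in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the defocusing $1D$ NLS, mass-critical or supercritical, with a steplike potential that may contain a well. For a class of short-range steps which includes all the attractive ones, we prove that every finite energy solution has the double scattering channels if and only if the linear operator has no eigenvalue. A resonance at the bottom of the spectrum is allowed, and no dispersive estimate is assumed. The proof rests on a virial weight built from a zero energy solution. In higher dimensions we obtain the same criterion for planar steps, and we remove the periodicity assumption from the scattering theorem of Forcella and Visciglia.
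\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the asymptotics of large solutions to
\begin{equation}\label{NLS}
\left\{\begin{aligned}
i\partial_tu+\partial_x^2u-Vu&=|u|^\alpha u,\qquad (t,x)\in\R\times\R,\quad \alpha\geq4,\\
u(0)&=u_0\in H^1(\R).
\end{aligned}\right.
\end{equation}
The potential $V$ is real, measurable and steplike: for some $\eps>0$,
\begin{equation}\label{decay}
|U(x)|\lesssim\langle x\rangle^{-2-\eps},\qquad\text{where }U:=V-\one_{(0,\infty)}.
\end{equation}
Any two distinct limits at $\pm\infty$ can be brought to $0$ and $1$ by a change of gauge, a reflection and a rescaling. We set $H=-\partial_x^2+V$. Under \eqref{decay} the essential spectrum of $H$ is $[0,\infty)$ and contains no eigenvalue. Hence $H$ has no eigenvalue exactly when $H\geq0$. The mass and the energy
\[
E(u)=\frac12\int\Big(|\nabla u|^2+V|u|^2+\frac2{\alpha+2}|u|^{\alpha+2}\Big)dx
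\]
are conserved, so solutions are global and bounded in $H^1$ (see \cite{CZ}).

For $V=0$, scattering is due to Nakanishi \cite{N} when $\alpha>4$ and to Dodson \cite{D} when $\alpha=4$. For $\alpha>4$ and repulsive or small decaying perturbations we refer to \cite{BV,DZ,La}. For decaying potentials of arbitrary shape, Soffer and Stewart \cite{SS} split the solution into a free wave and a weakly localized part. In the presence of a step two free waves are needed, as Davies and Simon \cite{DaSi} showed for the linear equation. We use the terminology of \cite{FV}.

\begin{definition}\label{def}
A solution $u$ has the \emph{double scattering channels} if there are $\eta_\pm,\gamma_\pm\in H^1$ such that
\[
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}\eta_\pm-e^{it(\Delta-1)}\gamma_\pm\|_{H^1}=0.
\]
\end{definition}

Forcella and Visciglia \cite[Theorem 1.2]{FV} proved this property for all data when $\alpha>4$. They assume that $V$ is nonnegative and repulsive ($xV'\leq0$), that $V'\to0$ and $U=o(|x|^{-1-\eps})$ at infinity, and that the estimate
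\begin{equation}\label{disp}
\|e^{-itH}f\|_{L^\infty(\R^d)}\lesssim|t|^{-d/2}\|f\|_{L^1(\R^d)}
\end{equation}
holds with $d=1$. By a theorem of D'Ancona and Selberg \cite{DS}, this estimate is true if $\langle x\rangle^2U\in L^1$ and $H$ has no eigenvalue. It is asked in \cite[Remark 1.7]{FV} whether repulsivity is necessary.

We show that the potential can even be attractive, and that scattering persists exactly until the well binds a state. Our assumption on the shape of $V$ is that no barrier lies between a well and the upper level: there are $-\infty\leq x_-\leq x_+\leq+\infty$ such that
\begin{equation}\label{shape}
\begin{gathered}
V\geq0\ \text{ on }(-\infty,x_-),\qquad V\leq0\ \text{ on }(x_-,x_+),\\
V\text{ is nonnegative and nondecreasing on }(x_+,+\infty).
\end{gathered}
\end{equation}
No monotonicity is required to the left of $x_+$. Here is our main result.

\begin{theorem}\label{main}
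Let $\alpha\geq4$ and let $V$ satisfy \eqref{decay} and \eqref{shape}. The following are equivalent:
\begin{itemize}
\item for every $u_0\in H^1(\R)$ the solution to \eqref{NLS} has the double scattering channels;
\item $H$ has no eigenvalue.
\end{itemize}
\end{theorem}

\begin{remark}
Condition \eqref{shape} holds for every attractive step ($xV'\geq0$), with $x_-=-\infty$. It also holds for every nonnegative step, however trapping, with $x_-=+\infty$. For instance, let $V=\one_{(0,\infty)}-g\one_{(-\ell,0)}$ with $g,\ell>0$. Then all solutions have the double scattering channels if and only if
\[
\ell\sqrt g\leq\arctan(1/\sqrt g).
\]
In the case of equality $H$ has a resonance at zero.
\end{remark}

The proof has two parts. The first is a virial identity with the weight
\begin{equation}\label{weight}
a(x)=-\psi(x)^{-2}\int_x^{\infty}\psi(y)^2\,dy,
\end{equation}
where $\psi$ is a positive zero energy solution for a suitably lowered potential. With this weight the contribution of the well is absorbed in a perfect square. The nonlinear term has the right sign when $\int_x^\infty\psi^2$ is log-concave, and this is what \eqref{shape} provides. We deduce local decay in time average. The second part turns this weak information into scattering, and does not use \eqref{shape}.

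\begin{theorem}\label{crit}
Let $\alpha\geq4$, let $V$ satisfy \eqref{decay} and let $H\geq0$. A solution to \eqref{NLS} has the double scattering channels as $t\to+\infty$ if and only if
\begin{equation}\label{mean}
\lim_{T\to\infty}\frac1T\int_0^T\!\!\int|U||u|^2\,dx\,dt=0.
\end{equation}
\end{theorem}

\begin{remark}
One would like to have Theorem \ref{main} without \eqref{shape}. We can neither prove nor disprove this. By Theorem \ref{crit} the only missing point is \eqref{mean}. Remark \ref{limit} shows that nondecreasing virial weights are not available in general.
\end{remark}

We turn to general dimension $d\geq1$. We write $x=(x_1,\bar x)$ and $H=-\Delta+V$, and we consider
\begin{equation}\label{NLSd}
i\partial_tu+\Delta u-Vu=|u|^\alpha u,\qquad u(0)\in H^1(\R^d),
\end{equation}
with $\alpha>4/d$, and $\alpha<4/(d-2)$ if $d\geq3$. A solution \emph{scatters} if $e^{itH}u(t)$ converges in $H^1$ as $t\to\pm\infty$.

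\begin{theorem}\label{high}
Let $V\in\mathcal C^1(\R^d;\R)$ satisfy \eqref{disp}. Assume that $V$ and $\partial_1V$ are bounded, and that $\partial_1V\to0$ as $|x_1|\to\infty$, uniformly in $\bar x$. Assume also one of the following:
\begin{itemize}
\item[(a)] $x_1\partial_1V\leq0$;
\item[(b)] $\partial_1V(x)\geq V_0'(x_1)$, where $V_0\in\mathcal C^1(\R)$ satisfies \eqref{decay}, \eqref{shape} and $-\partial_{x_1}^2+V_0\geq0$.
\end{itemize}
Then every solution to \eqref{NLSd} scatters.
\end{theorem}

\begin{remark}
Case (a) is \cite[Theorem 1.5]{FV} without the periodicity in $\bar x$ and without constant limits as $x_1\to\pm\infty$. With the linear result \cite[Theorem 1.8]{FV}, it also covers the tails allowed in \cite{FV} that decay more slowly than \eqref{decay}. We avoid periodicity by replacing the profile decomposition with an induction on the energy in the style of Bourgain \cite{B} and Nakanishi \cite{N}.
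\end{remark}

For planar steps the result is unconditional and sharp.

\begin{corollary}\label{planar}
Let $V=V_0(x_1)$, where $V_0\in\mathcal C^1(\R)$ satisfies \eqref{shape} and \eqref{decay} with $\eps>1$, and $V_0'\to0$ at infinity. Then all solutions to \eqref{NLSd} have the double scattering channels if and only if $-\partial_{x_1}^2+V_0$ has no eigenvalue.
\end{corollary}

\subsection{Notations}
We write $\|\cdot\|_q$ for the norm of $L^q_x$, and $L^p_IL^q=L^p(I;L^q_x)$. We set
\[
r=\alpha+2,\qquad N(u)=|u|^\alpha u,\qquad J_t=x+2it\partial_x .
\]
We fix an even $\zeta\in\mathcal C_c^\infty(-2,2)$ with $0\leq\zeta\leq1$ and $\zeta=1$ on $[-1,1]$. Since $V$ is bounded, $e^{-itH}$ is bounded on $H^1$ and on $H^2$, uniformly in $t$. Identities for solutions are computed for $H^2$ data. Their integrated form extends to $H^1$ data by continuous dependence.

\section{Strichartz estimates}\label{strichartz}

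In this section and the next one, $d=1$, \eqref{decay} holds and $H\geq0$. We first recall some classical facts (see \cite{M,CK,EGLT}). For $\omega\geq0$ let $k=\sqrt\omega$ and $l=\sqrt{\omega-1}$, with $l=i\sqrt{1-\omega}$ if $\omega<1$. The equation $Hf=\omega f$ has Jost solutions $f_\pm(\omega,\cdot)$, which are continuous in $\omega$ together with their $x$-derivatives, and
\begin{equation}\label{jost}
f_-=(1+K)e^{-ikx}\ \text{ for }x<0,\qquad f_+=(1+K)e^{ilx}\ \text{ for }x>0.
\end{equation}
The integral operator $K$ does not depend on $\omega$. Its kernel $K(x,y)$ is real, is supported in $\{y<x<0\}\cup\{0<x<y\}$, and is $O(\langle y\rangle^{-1-\eps})$. Thus $K$ is bounded on $L^\infty$ and Hilbert--Schmidt on $L^2$.

The Wronskian $W(\omega)=f_-f_+'-f_-'f_+$ does not vanish for $\omega>0$. We say that $H$ is \emph{resonant} if $W(0)=0$. With $T_-=2ik/W$ and $T_+=2il/W$, the scattering states are
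\begin{equation}\label{states}
\begin{aligned}
e_-&=T_-f_+=\overline{f_-}+R_-f_-\qquad(\omega>0),\\
e_+&=T_+f_-=\overline{f_+}+R_+f_+\qquad(\omega>1).
\end{aligned}
\end{equation}
As $\Im(\overline{e_\pm}e_\pm')$ is constant in $x$, we have $|R_\pm|\leq1$ and
\begin{equation}\label{flux}
l|T_-|^2\leq k,\qquad k|T_+|^2\leq l\qquad\text{for }\omega>1.
\end{equation}
Moreover $T_-$ is bounded for $0<\omega\leq1$. Indeed, the Cauchy data of $e_-$ at $x=0$ are bounded, and those of $f_+$ stay away from zero. The spectrum of $H$ is purely absolutely continuous, and Stone's formula gives
\begin{equation}\label{expansion}
e^{-itH}f=\int_0^\infty e^{-it\omega}e_-A_-(k)\,dk+\int_0^\infty e^{-it\omega}e_+A_+(l)\,dl,
\end{equation}
where $f\mapsto\sqrt{2\pi}(A_-,A_+)$ is unitary from $L^2(\R)$ onto $L^2(0,\infty)^2$.

Let $\psi_0=f_-(0,\cdot)$. This function is real, and $\psi_0\to1$, $\psi_0'=O(|x|^{-1-\eps})$ as $x\to-\infty$.

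\begin{lemma}\label{positive}
We have $\psi_0>0$ on $\R$.
\end{lemma}
\begin{proof}
Suppose that $\psi_0(x_0)=0$, and let $F_R=\zeta(x/R)\psi_0\one_{x<x_0}$. Then $\langle HF_R,F_R\rangle=O(1/R)$. The Cauchy--Schwarz inequality for the nonnegative form of $H$ gives $\langle HF_R,\varphi\rangle\to0$ for every real test function $\varphi$. For large $R$ this quantity equals $\psi_0'(x_0)\varphi(x_0)$. Hence $\psi_0'(x_0)=0$ and $\psi_0\equiv0$, which is absurd.
\end{proof}

\begin{prop}\label{linear}
We have $\|e^{-itH}f\|_{L^4L^\infty}\lesssim\|f\|_2$. If $f\in H^1$, then $e^{-itH}f$ has the double scattering channels.
\end{prop}
\begin{proof}
Assume first that the spectral support of $f$ is a compact subset of $(0,1)\cup(1,\infty)$; such $f$ are dense. Insert \eqref{jost} and \eqref{states} in \eqref{expansion}, and use $k\,dk=l\,dl$ and \eqref{flux} in the transmitted terms. We get
\begin{equation}\label{rep}
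e^{-itH}f=\begin{cases}(1+K)e^{it\partial_x^2}g_-&\text{for }x<0,\\
(1+K)\big(e^{it(\partial_x^2-1)}g_++G(t)\big)&\text{for }x>0,\end{cases}
\end{equation}
where $g_\pm$ depend linearly on $f$, $\|g_\pm\|_2\lesssim\|f\|_2$, and
\[
G(t,x)=\int_0^1e^{-itk^2-x\sqrt{1-k^2}}\,T_-A_-\,dk.
\]
Van der Corput's lemma with a monotone amplitude gives, uniformly in $x,y>0$,
\[
\Big|\int_0^1e^{-itk^2-(x+y)\sqrt{1-k^2}}\,dk\Big|\lesssim|t|^{-1/2}.
\]
By the $TT^*$ argument, $\|G\|_{L^4L^\infty(x>0)}\lesssim\|T_-A_-\|_{L^2(0,1)}\lesssim\|f\|_2$. The first claim now follows from the free Strichartz estimate.

Let $t\to+\infty$; the other direction is the same. For $f$ as above, $G(t)\to0$ in $L^2(0,\infty)$ by the Riemann--Lebesgue lemma and dominated convergence. The terms of \eqref{rep} containing $K$ tend to zero by compactness. On free waves, the cutoff $\one_{\pm x>0}$ acts asymptotically as the Fourier multiplier $\one_{\pm\xi>0}$. By density, for every $f\in L^2$ there are $\eta,\gamma\in L^2$ with
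\[
\|e^{-it\partial_x^2}e^{-itH}f-\eta-e^{-it}\gamma\|_2\to0.
\]
This is the result of \cite{DaSi}. We pass to $H^1$ as in \cite[Section 7]{FV}. Taking $t\in\pi\mathbb N$ gives $\|\eta\pm\gamma\|_{H^s}\lesssim\|f\|_{H^s}$ for $s=1,2$. Convergence in $H^1$ follows by interpolation when $f\in H^2$, and then by density when $f\in H^1$.
\end{proof}

\section{Decoupling of the two half-lines}

Slow waves are totally reflected by the step, and outgoing waves do not meet it. We show that on such waves $H$ can be replaced by
\[
H_0=-\partial_x^2+\one_{(0,\infty)}\qquad\text{on }L^2(-\infty,0)\oplus L^2(0,\infty).
\]
We impose the Dirichlet condition at $0^+$. At $0^-$ we impose the Neumann condition if $H$ is resonant, and the Dirichlet condition otherwise. On each half-line $e^{-itH_0}$ is the free evolution of the odd or even extension, multiplied by $e^{-it}$ on the right half-line. Let $P=(H_0-\one_{(0,\infty)})^{1/2}$.

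\begin{lemma}\label{thresholds}
As $l\downarrow0$ we have $T_+=O(l)$ and $R_+\to-1$. As $k\downarrow0$ we have $R_-\to R_0$, where $R_0=1$ if $H$ is resonant and $R_0=-1$ otherwise.
\end{lemma}
\begin{proof}
This is classical (see \cite{CK,EGLT}), and we include a short proof. Since $W(1)\neq0$, we have $T_+=O(l)$, so $e_+\to0$ pointwise. As $f_+(1,\cdot)$ is real and nontrivial, \eqref{states} gives $R_+\to-1$. The same argument applies to $R_-$ if $W(0)\neq0$.

Let $H$ be resonant, so that $\psi_0$ is a multiple of $f_+(0,\cdot)$. Set $\kappa=\psi_0'/\psi_0\in L^1(-\infty,0)$. For $0<k<1$ the function $f_+$ is real, and
\[
Y=e^{-ikx}\Big(f_+-\frac ik(f_+'-\kappa f_+)\Big)\quad\text{solves}\quad Y'=\kappa e^{-2ikx}\,\overline Y.
\]
We have $(\psi_0f_+'-\psi_0'f_+)(0)=k^2\int_0^\infty\psi_0f_+=O(k^2)$. So $Y(0)$ has a real nonzero limit as $k\to0$. Since $\kappa e^{-2ikx}\to\kappa$ in $L^1(-\infty,0)$, Gronwall's lemma shows that $Y(-\infty)$ also has a real nonzero limit. Finally $f_+=\Re(e^{ikx}Y)$, hence $R_-=\overline{Y(-\infty)}/Y(-\infty)\to1$.
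\end{proof}

\begin{lemma}\label{low}
We have $\sup_{t\in\R}\|(e^{-itH}-e^{-itH_0})\one_{[0,\delta]}(P)\|_{L^2\to L^2}\to0$ as $\delta\to0$.
\end{lemma}
\begin{proof}
Let $g$ be a unit vector in the range of $\one_{[0,\delta]}(P)$, supported in one half-line. It suffices to find $w(t)=e^{-itH}w(0)$ with $\|w(t)-e^{-itH_0}g\|_2=o(1)$ uniformly in $t$ and $g$, because $\|e^{-itH}g-w(t)\|_2=\|g-w(0)\|_2$.

Let $g=\one_{x>0}\int_0^\delta(e^{-ilx}-e^{ilx})A(l)\,dl$, so that $\|A\|_2\lesssim1$. Define $w$ by \eqref{expansion} with $A_+=A$ and $A_-=0$. For $x>0$,
\[
w-e^{-itH_0}g=Ke^{-itH_0}g+(1+K)\int_0^\delta e^{-it\omega+ilx}(1+R_+)A\,dl.
\]
The first term is $o(1)$, since $K$ is compact and so $\|K\one_{[0,\delta]}(P)\|\to0$. The second is $o(1)$ by Lemma \ref{thresholds}. On the other half-line,
\[
\|w\|^2_{L^2(x<0)}\lesssim\int_0^\delta\frac kl|T_+|^2|A|^2\,dl\lesssim\delta.
\]

If $g=\one_{x<0}\int_0^\delta(e^{ikx}+R_0e^{-ikx})A(k)\,dk$, take $A_-=A$ and $A_+=0$. For $x<0$ argue as above, with $R_--R_0$ in place of $1+R_+$. For $x>0$ and small $\delta$, the boundedness of $T_-$ gives $|w|\lesssim\delta^{1/2}e^{-x/2}$.
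\end{proof}

\begin{prop}\label{decouple}
For every $\nu>0$ there is $C_\nu$ such that, for all $t\geq1$ and $f\in L^2$,
\[
\sup_{s\geq0}\|(e^{-isH}-e^{-isH_0})f\|_2\leq\nu\|f\|_2+\frac{C_\nu}t\big(\|f\|_2+\|xe^{itH_0}f\|_2\big).
\]
\end{prop}
\begin{proof}
Split $g=e^{itH_0}f$ as
\[
g_0=\one_{|x|>\delta t/2}\,g,\qquad g_1=\zeta(P/\delta)(g-g_0),\qquad g_2=g-g_0-g_1.
\]
By Lemma \ref{low} we can fix $\delta$ so that $g_1$ contributes at most $\nu\|f\|_2$. The contribution of $g_0$ is at most $4(\delta t)^{-1}\|xg\|_2$. Enlarging $C_\nu$, we may assume $\delta t\geq2$.

We treat $z(\tau)=e^{-i\tau H_0}g_2$, $\tau\geq t$, by Cook's method. If $|x|\leq\delta\tau$, $|y|\leq\delta\tau/2$ and $|\xi|\geq\delta$, the $\xi$-derivative of the phase $(x-y)\xi-\tau\xi^2$ is at least $\tau|\xi|/2$ in modulus. Repeated integration by parts gives
\[
|z|+|\partial_xz|\lesssim_\delta\tau^{-3}\|f\|_2\qquad\text{for }0<|x|\leq\delta\tau.
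\]
For $|x|>\delta\tau$ we have $|U|\lesssim_\delta\tau^{-2}$. Hence both $\zeta z$ and
\[
(i\partial_\tau-H)\big((1-\zeta)z\big)=-2\zeta'\partial_xz-\zeta''z-U(1-\zeta)z
\]
are $O_\delta(\tau^{-2}\|f\|_2)$ in $L^2$. Duhamel's formula on $[t,t+s]$ concludes the proof.
\end{proof}

If the odd or even extensions of the two halves of $f$ belong to $\Sigma=\{f\in H^1: xf\in L^2\}$, the usual identities for the free flow give, for $t>0$,
\begin{equation}\label{J}
\begin{gathered}
\|xe^{itH_0}f\|_2=\|J_tf\|_2,\qquad\|f\|_\infty^2\lesssim t^{-1}\|f\|_2\|J_tf\|_2,\\
|J_t(|f|^4f)|\leq5|f|^4|J_tf|.
\end{gathered}
\end{equation}
Here $J_t$ acts on each half-line separately.

\section{Virial weights}

For a real function $a$ with $a'\in W^{1,\infty}(\R)$, and $f\in H^1(\R)$ on whose support $a$ is bounded, let
\[
Q_a(f)=\int\Big(2a'|f'|^2+\frac12a''(|f|^2)'+V\,(a|f|^2)'\Big)dx.
\]
If $a$ is bounded, solutions to \eqref{NLS} satisfy the virial identity
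\begin{equation}\label{virial}
\frac d{dt}\int a\,\Im(\bar u\,\partial_xu)\,dx=Q_a(u)+\frac\alpha r\int a'|u|^r\,dx.
\end{equation}
We look for $a$ with $a'\geq0$ and $Q_a\geq0$. The next lemma is an analogue for $Q_a$ of Jacobi's ground state representation.

\begin{lemma}\label{square}
Let $h$ be bounded and nondecreasing. Let $\psi>0$ solve $\psi''=(V-h)\psi$, and set $\kappa=\psi'/\psi$. If $(a\psi^2)'=c\psi^2$ for a constant $c$, then for compactly supported $f\in H^1$
\[
Q_a(f)=2\int a'|f'-\kappa f|^2\,dx-\int a|f|^2\,dh.
\]
\end{lemma}
\begin{proof}
Let $\rho=|f|^2$. We have
\begin{equation}\label{ode}
V-h=\kappa'+\kappa^2,\qquad a'=c-2\kappa a,\qquad a''=-2\kappa'a-2\kappa a'.
\end{equation}
Since $|f'|^2-|f'-\kappa f|^2=\kappa\rho'-\kappa^2\rho$, it follows that
\begin{multline*}
2a'|f'|^2+\tfrac12a''\rho'+(V-h)(a\rho)'-2a'|f'-\kappa f|^2\\
=(c\kappa-\kappa^2a)\rho'+a'(\kappa'-\kappa^2)\rho=\big((c\kappa-\kappa^2a)\rho\big)'.
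\end{multline*}
Integrate, and use $\int h(a\rho)'\,dx=-\int a\rho\,dh$.
\end{proof}

\begin{prop}\label{construction}
Assume \eqref{decay}, \eqref{shape} and $H\geq0$. There are $x_*\in\R$ and a negative nondecreasing function $a$, with $a'\in W^{1,\infty}$, such that:
\begin{itemize}
\item $Q_a(f)\geq0$ for all compactly supported $f\in H^1$;
\item $V=\one_{(x_*,\infty)}$ almost everywhere on $\{a'=0\}$.
\end{itemize}
\end{prop}
\begin{proof}
\emph{Case 1: $\psi_0$ is nondecreasing.} Apply Lemma \ref{square} with $\psi=\psi_0$, $h=0$, $c=0$ and $a=-\psi_0^{-2}$. The set $\{a'=0\}$ equals $\{\psi_0'=0\}$, and $V\psi_0=\psi_0''=0$ almost everywhere on it. Take any $x_*$ such that $V>0$ on $(x_*,\infty)$.

\medskip\noindent\emph{Case 2: $\psi_0'$ is negative somewhere.} By Lemma \ref{positive} and \eqref{shape}, $\psi_0'$ is nondecreasing on $(-\infty,x_-)$, nonincreasing on $(x_-,x_+)$, and nondecreasing afterwards. It vanishes at $-\infty$, and $V\to1$ at $+\infty$. Hence $x_+$ is finite and
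\[
\beta:=-\psi_0'(x_+)/\psi_0(x_+)>0.
\]
We lower the step until the operator becomes resonant. For $\theta>0$ let
\[
m(\theta)=\min\Big\{\int_{x_+}^\infty\big(|g'|^2+\theta V|g|^2\big)dx:\ g\in H^1(x_+,\infty),\ g(x_+)=1\Big\}.
\]
The minimizer $g_\theta$ solves $g''=\theta Vg$. It is positive, convex and decreasing, and $g_\theta'(x_+)=-m(\theta)$. The function $m$ is concave, hence continuous. Since $V\leq1$ on $(x_+,\infty)$, testing with an exponential gives $m(\theta)\leq\sqrt\theta$. Define
\[
\psi^\theta=\psi_0\ \text{ on }(-\infty,x_+],\qquad\psi^\theta=\psi_0(x_+)g_\theta\ \text{ on }[x_+,\infty).
\]
Testing $H\geq0$ on $\zeta(x/R)\psi^1$ and letting $R\to\infty$ gives $\beta\leq m(1)$. So there is $\theta\in(0,1]$ with $m(\theta)=\beta$. For this $\theta$ the function $\psi=\psi^\theta$ is $\mathcal C^1$ and solves
\[
\psi''=(V-h)\psi,\qquad h=(1-\theta)V\one_{(x_+,\infty)}.
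\]
The function $h$ is nondecreasing by \eqref{shape}. Define $a$ by \eqref{weight}, so that Lemma \ref{square} applies with $c=1$. It remains to study the sign of $a'=1+2\kappa|a|$.

Where $\kappa\geq0$, and in particular for $x\leq x_-$, we have $a'\geq1$. We claim that $\kappa$ is nonincreasing on $(x_-,\infty)$. On $(x_-,x_+)$ we have $\kappa'=V-\kappa^2\leq0$. For $x>x_+$, the monotonicity of $V$ and $\psi$ gives
\[
\psi'(x)^2=\int_x^\infty\theta V\,(-\psi^2)'\,dy\geq\theta V(x)\psi(x)^2,
\]
so again $\kappa'\leq0$. Hence, at a point where $\kappa(x)<0$,
\[
|a(x)|=\int_x^\infty\exp\Big(2\int_x^y\kappa\Big)dy\leq\frac1{2|\kappa(x)|},
\]
that is, $a'(x)\geq0$. Equality forces $\kappa$ to be a negative constant on $[x,\infty)$. Then $V-h$ is a positive constant there, so $x\geq x_+$ and $V=1$ on $(x,\infty)$. We take $x_*=x_+$.

\medskip In both cases $\kappa$ is a global solution of a Riccati equation with bounded coefficient, so $\kappa$ and $\kappa'$ are bounded. The function $a$ is bounded near $+\infty$. Near $-\infty$ we have $a=O(|x|)$ and $|\kappa|+|\kappa'|=O(|x|^{-1-\eps})$. By \eqref{ode}, $a'$ and $a''$ are bounded.
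\end{proof}

The weight may grow linearly at $-\infty$, so we truncate it.

\begin{lemma}\label{truncation}
Let $a$ be as in Proposition \ref{construction}, and let $a_R(x)=\int_0^{a(x)}\zeta(s/R)^2\,ds$. Then $-2R\leq a_R<0$, $a_R'\geq0$, and $a_R=a$ where $|a|\leq R$. For large $R$,
\[
Q_{a_R}(f)\geq-CR^{-1}\|f\|_{H^1}^2\qquad\text{for all }f\in H^1.
\]
\end{lemma}
\begin{proof}
Only the last claim needs a proof. Let $\chi=\zeta(a/R)$. Then $\chi'=O(1/R)$, $a_R'=\chi^2a'$ and $a_R''=\chi^2a''+O(1/R)$. Hence
\[
Q_{a_R}(f)=Q_a(\chi f)+\int V\big((a_R-a\chi^2)|f|^2\big)'dx+O(R^{-1})\|f\|_{H^1}^2.
\]
The first term is nonnegative by density. The function $a_R-a\chi^2$ is $O(R)$, has derivative $O(1)$, and is supported in $x\leq-cR$ for some $c>0$. In that region $|V|\lesssim R^{-2}$.
\end{proof}

\begin{remark}\label{limit}
If $H\geq0$ is resonant, the weight is forced. Indeed $Q_a(\zeta(x/R)\psi_0)\to0$ whenever $a'\in W^{1,\infty}$. If $Q_a\geq0$, the Cauchy--Schwarz inequality then gives $H(2a\psi_0'+a'\psi_0)=0$. This solution decays at $+\infty$, so it is a multiple of $\psi_0$, and $a$ is a multiple of \eqref{weight} with $\psi=\psi_0$. Suppose that $V$ decreases strictly to $1$ near $+\infty$. Then $\psi_0$ is strictly log-convex there, so \eqref{weight} decreases near $+\infty$, while it increases near $-\infty$. Thus this method needs some restriction on the barriers behind the well.
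\end{remark}

\section{Double scattering channels in $1D$}

\subsection{A sequence of outgoing states}

\begin{lemma}\label{sequence}
Assume \eqref{decay}, and let $u$ be a solution satisfying \eqref{mean}. There are $t_n\to+\infty$ and compactly supported $\varphi_n\in H^1$, vanishing near $0$, such that
\[
\|u(t_n)-\varphi_n\|_2\to0,\qquad\|J_{t_n}\varphi_n\|_2=o(t_n).
\]
\end{lemma}
\begin{proof}
We use the multiplier of Nakanishi \cite{N}, as in \cite{FV}. For $t\geq1$ let $\lambda=(t^2+x^2)^{1/2}$ and $b=2x/\lambda$. The quantity
\[
\Phi(t)=\int\Big(b\,\Im(\bar u\,\partial_xu)+\frac t\lambda|u|^2\Big)dx
\]
is bounded. By \eqref{virial} and the local conservation of mass,
\[
\Phi'=\int\Big(\frac{|J_tu|^2}{\lambda^3}+\frac\alpha r\,\partial_xb\,|u|^r+\frac12\partial_x^2b\,\partial_x|u|^2+U\partial_x(b|u|^2)\Big)dx.
\]
The step $\one_{(0,\infty)}$ does not contribute, because $b(t,0)=0$. We have $|b|\leq2|x|/t$, $0\leq\partial_xb\leq2/t$ and $|\partial_x^2b|\lesssim t^{-2}$. Also $\langle x\rangle^2U^2\lesssim|U|$. Therefore
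\[
\int_1^T\!\!\int\frac{|J_tu|^2}{\lambda^3}\,dx\,dt\lesssim1+\int_1^T\Big(\int|U||u|^2dx\Big)^{1/2}\frac{dt}t.
\]
By \eqref{mean} and an integration by parts in $t$, the right-hand side is $o(\log T)$. So $t\int\lambda^{-3}|J_tu|^2dx\to0$ along a sequence $t_n\to\infty$. If $L_n\to\infty$ slowly enough, this gives
\[
\|J_{t_n}u(t_n)\|_{L^2(|x|\leq2L_nt_n)}=o(t_n).
\]
Let $\tilde\varphi_n=\zeta(x/(L_nt_n))u(t_n)$. Then $\|J_{t_n}\tilde\varphi_n\|_2=o(t_n)$, and so $\|\tilde\varphi_n\|_\infty\to0$. The local conservation of mass and the $H^1$ bound give
\[
\|u(t_n)\|^2_{L^2(|x|>L_nt_n)}\leq\|u_0\|^2_{L^2(|x|>L_nt_n/2)}+C/L_n\to0.
\]
Hence $\varphi_n=(1-\zeta)\tilde\varphi_n$ has the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{crit}}

Free waves with $H^1$ data tend to zero in $L^\infty$, so \eqref{mean} is necessary. Conversely, assume \eqref{mean} and take $t_n,\varphi_n$ from Lemma \ref{sequence}. Unless otherwise stated, space-time norms are taken over $t\geq t_n$. Let $z_n$ solve
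\[
i\partial_tz_n=H_0z_n+\sigma|z_n|^4z_n,\qquad z_n(t_n)=\varphi_n,
\]
where $\sigma=1$ if $\alpha=4$ and $\sigma=0$ if $\alpha>4$. After reflection and a change of gauge, each half of $z_n$ solves the equation without potential on $\R$, with datum in $\Sigma$.

Dodson's theorem \cite{D} states that solutions to the defocusing quintic NLS on $\R$ are global, with $L^6_{t,x}$ norm bounded by a function of the mass. By the Strichartz estimates, $\|z_n\|_{L^4L^\infty}\leq C$ for both values of $\sigma$. Since $J_t$ commutes with $i\partial_t+\partial_x^2$, \eqref{J} and Gronwall's lemma give
\begin{equation}\label{zn}
\sup_{t\geq t_n}\|J_tz_n(t)\|_2=o(t_n),\qquad\|z_n\|_{L^\infty L^\infty}\to0.
\end{equation}
Define the error $\mathcal R_n$ by
\[
z_n(t)=e^{-i(t-t_n)H}u(t_n)-i\int_{t_n}^te^{-i(t-s)H}N(z_n(s))\,ds+\mathcal R_n(t).
\]
We claim that $\|\mathcal R_n\|_{L^\infty L^2}\to0$. We may replace $u(t_n)$ by $\varphi_n$. We may also replace $N(z_n)$ by $\sigma|z_n|^4z_n$, because $N(z_n)\to0$ in $L^1L^2$ when $\alpha>4$. Now compare with the Duhamel formula for $z_n$. We apply Proposition \ref{decouple} to $\varphi_n$ at time $t_n$, and to $|z_n|^4z_n(s)$ at time $s$. By \eqref{J} and \eqref{zn},
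\[
\|\mathcal R_n\|_{L^\infty L^2}\lesssim o(1)+\big(\nu+C_\nu\,o(1)\big)\big(1+\|z_n\|_{L^4L^\infty}^4\big).
\]
Since $\nu$ is arbitrary, the claim follows. By Proposition \ref{linear} and Minkowski's inequality, $\mathcal R_n$ is bounded in $L^4L^\infty$. By interpolation, $\mathcal R_n\to0$ in $L^5L^{10}$.

Split $[t_n,\infty)$ into consecutive intervals $I_j$ on which $\|z_n\|_{L^5L^{10}}\leq\delta$. Their number is bounded in terms of $\delta$, uniformly in $n$. Let $D_j=\|u-z_n\|_{L^5_{I_j}L^{10}}$. Since $u$ and $z_n$ are uniformly bounded,
\[
|N(u)-N(z_n)|\lesssim(|z_n|^4+|u-z_n|^4)|u-z_n|.
\]
Estimating this in $L^1L^2$ and using Proposition \ref{linear}, we obtain
\[
D_j\leq\|\mathcal R_n\|_{L^5L^{10}}+C\sum_{i\leq j}(\delta^4+D_i^4)D_i.
\]
The same holds if $I_j$ is replaced by any of its initial segments. Fix $\delta$ with $C\delta^4\leq1/4$. A continuity argument and an induction on $j$ show that every $D_j$ tends to zero as $n\to\infty$.

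Thus $u\in L^5_{(0,\infty)}L^{10}$. Then $N(u)\in L^1_{(0,\infty)}L^2$, and so $u\in L^4_{(0,\infty)}L^\infty$. Since $\|N(u)\|_{H^1}\lesssim\|u\|_\infty^4$, the function $e^{itH}u(t)$ converges in $H^1$ as $t\to+\infty$. The second part of Proposition \ref{linear} concludes the proof.\qed

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

Suppose that $H\geq0$, and take $a$, $x_*$ from Proposition \ref{construction}. After a translation, $x_*=0$. We average the virial identity in time, as is done for instance in \cite{T}. By \eqref{virial} and Lemma \ref{truncation}, for fixed $L$ and large $R$,
\begin{equation}\label{average}
\frac1T\int_0^T\!\!\int_{|x|<L}a'|u|^r\,dx\,dt\lesssim\frac RT+\frac1R.
\end{equation}
Taking $R=\sqrt T$, we see that the left-hand side tends to zero. For $\delta>0$, H\"older's inequality gives
\[
\int|U||u|^2\leq\|u\|_\infty^2\int_{\{|x|>L\}\cup\{a'<\delta\}}|U|+C_{L,\delta}\Big(\int_{|x|<L}a'|u|^r\Big)^{2/r}.
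\]
Since $U\in L^1$ vanishes almost everywhere on $\{a'=0\}$, the first term is small for large $L$ and small $\delta$, uniformly in $t$. This proves \eqref{mean}. Theorem \ref{crit} and time reversal give the double scattering channels.

Conversely, suppose that $H$ has an eigenvalue. It is negative, so a small multiple of the eigenfunction has negative energy. On the other hand, let $u$ have the double scattering channels. Then $\int\min(V,0)|u(t)|^2dx\to0$, because $\min(V,0)$ vanishes at infinity. Hence $E(u)\geq0$.\qed

\section{Scattering in higher dimensions}

We work under the assumptions of Theorem \ref{high}. A change of gauge adds a constant to $V$, so we may assume $V\geq1$. Set
\[
\|f\|_{\mathcal H}^2=\langle Hf,f\rangle,\qquad\mathcal E(f)=\|f\|_{\mathcal H}^2+\frac2r\|f\|_r^r.
\]
Then $\mathcal E$ is conserved and controls the $H^1$ norm.

\subsection{Decay in time average}

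\begin{lemma}\label{quiet}
Let $E_0,\nu>0$. As the length of the interval $I$ tends to infinity,
\[
|I|^{-1}\big|\{t\in I:\|u(t)\|_r\geq\nu\}\big|\to0,
\]
uniformly over the solutions with $\mathcal E(u)\leq E_0$.
\end{lemma}
\begin{proof}
All bounds below are uniform in $u$ and in the position of $I$. Let $\vartheta\in\mathcal C_c^\infty(\R^{d-1};[0,1])$ equal $1$ on $[-1,1]^{d-1}$. For $S\geq1$ and $z\in\mathbb Z^{d-1}$ set $\vartheta_z(\bar x)=\vartheta(\bar x/S-z)$; when $d=1$ there is no cutoff. We first show that, for fixed $S$,
\begin{equation}\label{force}
\frac1{|I|}\int_IF\,dt\to0,\qquad\text{where }F(t)=\sup_z\int\vartheta_z|\partial_1V||u|^2\,dx.
\end{equation}
The region $|x_1|>L$ contributes little when $L$ is large, so we fix $L$ and consider $|x_1|<L$. The identity \eqref{virial} holds for weights $a(x_1)$, with $\partial_1$ in place of $\partial_x$ and integration over $\R^d$.

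In case (a) use the weight $\int_0^{x_1}\zeta(s/R)^2ds$. The potential term is nonnegative, and the second derivative of the weight is $O(1/R)$. As in \eqref{average}, the average of $\int_{|x_1|<L}|u|^r$ tends to zero. H\"older's inequality gives \eqref{force}.

In case (b) write $V=V_0+V_1$, so that $\partial_1V_1\geq0$. Use the weights $a_R<0$ associated with $V_0$. By Lemma \ref{truncation}, the average of
\[
\int_{|x_1|<L}\big(a'|u|^r+|a|\,\partial_1V_1\,|u|^2\big)dx
\]
tends to zero. Almost everywhere on $\{a'=0\}$ we have $V_0\in\{0,1\}$, and therefore $V_0'=0$. Hence $|\partial_1V|\leq\partial_1V_1+C_L\one_{\{a'>0\}}$ almost everywhere on $|x_1|<L$. The measure of $\{x_1\in(-L,L):0<a'<\delta\}$ tends to zero with $\delta$, and $\|u\|_r$ is bounded. So H\"older's inequality gives \eqref{force} again.

Next we localize in $\bar x$ the one-dimensional interaction Morawetz identity of \cite{CGT,PV}. Define
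\[
(n_z,\,j_z,\,k_z,\,q_z)(t,x_1)=\int\vartheta_z\,\big(|u|^2,\ \Im(\bar u\,\partial_1u),\ |\partial_1u|^2,\ |u|^r\big)\,d\bar x.
\]
Let $m_z(t)$ be the square of the $H^1$ norm of $u(t)$ on $\R\times\operatorname{supp}\vartheta_z$. Then $\sum_zm_z\lesssim1$. Up to errors which are $O(m_z/S)$ in $L^1(dx_1)$, we have
\[
\partial_tn_z=-2\partial_1j_z,\qquad
\partial_tj_z=-\partial_1\Big(2k_z-\frac12\partial_1^2n_z+\frac\alpha rq_z\Big)-\int\vartheta_z\,\partial_1V\,|u|^2d\bar x.
\]
The quantity $\mathcal M=\sum_z\iint_{y_1<x_1}n_z(y_1)j_z(x_1)\,dy_1dx_1$ is bounded, and
\[
\mathcal M'\geq\sum_z\int\Big(2(n_zk_z-j_z^2)+\frac12(\partial_1n_z)^2+\frac\alpha rn_zq_z\Big)dx_1-CF-\frac CS.
\]
Since $j_z^2\leq n_zk_z$, we obtain
\begin{equation}\label{interaction}
\frac1{|I|}\int_I\sum_z\|\partial_1n_z\|_2^2\,dt\lesssim\frac1{|I|}+\frac1S+\frac1{|I|}\int_IF\,dt.
\end{equation}
If $\|u(t)\|_r\geq\nu$, then by Lions' vanishing lemma some unit cube carries mass at least $c(\nu,E_0)>0$. So $\|n_z\|_\infty\geq c(\nu,E_0)$ for some $z$. As $\|n_z\|_\infty^3\lesssim\|n_z\|_1\|\partial_1n_z\|_2^2$, the sum in \eqref{interaction} is bounded below at such times, uniformly in $S$. Let $|I|\to\infty$ and then $S\to\infty$.
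\end{proof}

\subsection{Induction on the energy}

Let
\[
\gamma=\frac{d\alpha}{2r},\qquad p=\frac\alpha{1-\gamma},\qquad X(I)=L^p_IL^r.
\]
Our range of $\alpha$ gives $\gamma<1$ and $\gamma p>2$. By \eqref{disp}, $\|e^{-itH}\|_{L^{r'}\to L^r}\lesssim|t|^{-\gamma}$. The Strichartz estimate in $L^{2/\gamma}L^r$ and the Hardy--Littlewood--Sobolev inequality give, for $t_0\in\bar I$,
\begin{gather}
\|e^{-itH}f\|_{X(I)}\lesssim\|f\|_2^{\frac2{\gamma p}}\sup_{t\in I}\|e^{-itH}f\|_r^{1-\frac2{\gamma p}},\label{hom}\\
\Big\|\int_{t_0}^te^{-i(t-s)H}G(s)\,ds\Big\|_{X(I)}\lesssim\|G\|_{L_I^{p/(\alpha+1)}L^{r'}}.\label{inhom}
\end{gather}
We use two standard consequences of \eqref{disp} (see \cite[Lemmas 3.1 and 3.3]{FV}). First, a solution in $X(\R)$ scatters. Second, for every $M$ there is $\epsilon(M)>0$ such that any two solutions $u,\tilde u$ satisfy
\begin{equation}\label{stability}
\left.\begin{aligned}\|\tilde u\|_{X(0,\infty)}&\leq M\\ \|e^{-itH}(u(0)-\tilde u(0))\|_{X(0,\infty)}&\leq\epsilon(M)\end{aligned}\right\}\ \Longrightarrow\ \|u\|_{X(0,\infty)}\leq M+1.
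\end{equation}

\begin{proof}[Proof of Theorem \ref{high}]
Let $\Lambda(E)$ be the supremum of $\|u\|_{X(0,\infty)}$ over the solutions with $\mathcal E(u)\leq E$, and $\Lambda(E)=0$ for $E\leq0$. Fix $E_0$. We shall find $\delta=\delta(E_0)>0$ such that, for $E\leq E_0$,
\[
\Lambda(E-\delta)<\infty\quad\Longrightarrow\quad\Lambda(E)<\infty.
\]
Finitely many steps then give $\Lambda(E_0)<\infty$. By time reversal, this proves the theorem.

Fix a small $\eta>0$, depending only on the constant in \eqref{inhom}. Let $\mathcal E(u)\leq E$. We may assume that $\|u\|_{X(0,t_1)}=\eta$ for some finite $t_1$. Let $L$ be a large number, to be chosen. By Lemma \ref{quiet} and the boundedness of $\|u\|_r$, there are $T=T(L,E_0)$ and $t_3\in[t_1+L,t_1+T]$ such that
\[
\|u\|_{X(t_3-L,t_3)}\leq\eta/4.
\]
Choose $t_2\in[0,t_3-L)$ with $\|u\|_{X(t_2,t_3)}=\eta$, and let $v(t)=e^{-i(t-t_3)H}u(t_3)$. By \eqref{inhom}, $\|u-v\|_{X(t_2,t_3)}\leq C\eta^{\alpha+1}\leq\eta/4$. Hence $\|v\|_{X(t_2,t_3-L)}\geq\eta/2$. By \eqref{hom} and duality there are $s\leq t_3-L$ and $g$ such that
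\[
\|g\|_{r'}=1,\qquad\langle v(s),g\rangle\geq c_0=c_0(E_0)>0.
\]
The operator $H^{-1}$ maps $L^{r'}$ into $H^1$. It is also bounded on $L^{r'}$, because its kernel is dominated by that of $(1-\Delta)^{-1}$. So $w=e^{-i(t_3-s)H}H^{-1}g$ satisfies
\[
\|w\|_{\mathcal H}\leq C_0,\qquad(u(t_3),w)_{\mathcal H}\geq c_0,\qquad\|e^{-itH}w\|_r\lesssim(t+L)^{-\gamma}\quad(t\geq0).
\]
Let $\mu=c_0/C_0^2$ and $\delta=\mu c_0/2$. For large $L$,
\[
\mathcal E(u(t_3)-\mu w)\leq E-\mu c_0+O(L^{-\gamma})\leq E-\delta.
\]
Moreover $\|e^{-itH}w\|_{X(0,\infty)}\lesssim L^{1/p-\gamma}$. Hence we can fix $L$, depending only on $E_0$ and $\Lambda(E-\delta)$, so that \eqref{stability} applies to the data $u(t_3)$ and $u(t_3)-\mu w$. We conclude that
\[
\|u\|_{X(0,\infty)}\leq\eta+C(E_0)T^{1/p}+\Lambda(E-\delta)+1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{planar}]
We return to the original normalization of $V$. Let $H_1=-\partial_{x_1}^2+V_0$, so that $e^{-itH}=e^{-itH_1}\otimes e^{it\Delta_{\bar x}}$.

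If $H_1$ has no eigenvalue, \eqref{disp} follows from \cite[Theorem 1.1]{DS}. By case (b) of Theorem \ref{high} every solution scatters. The linear flow has the double scattering channels in $L^2(\R^d)$, by Proposition \ref{linear} and the density of sums of tensor products. The argument at the end of the proof of that proposition upgrades this to $H^1(\R^d)$.

If $H_1$ has an eigenvalue, then $H$ is not nonnegative, and there are data with negative energy. Free waves leave every slab $|x_1|\leq L$. As in Section \ref{proofmain}, these solutions do not have the double scattering channels.
\end{proof}

\end{document}
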